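\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\E{\mathcal{E}}
\def\one{\mathbf{1}}

\begin{document}

\title{A short proof of the double jump in the box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine, Lyu, and Pike found the asymptotics of the longest solitons in a box-ball system whose first $n$ boxes are filled independently with probability $p$. We give a short, self-contained proof of their theorem. The $j^{\text{th}}$ longest soliton has length at least $h$ exactly when the walk encoding the configuration makes $j$ rises separated by $j-1$ falls, all of size at least $h$. Soliton lengths are therefore Lipschitz functions of the walk, and their distributions are given by sums of $2j-1$ independent passage times. These two facts handle the subcritical, critical, and supercritical phases. They also sharpen the bounds for the solitons of logarithmic length.
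\end{abstract}

\maketitle

\section{Introduction}

The \emph{box-ball system} of Takahashi and Satsuma \cite{TS} acts on configurations $X:\N\to\{0,1\}$ with finitely many $1$'s, each of which represents a ball. In one \emph{sweep}, a carrier passes through the boxes from left to right. She collects every ball she meets, and leaves one ball in each empty box that she reaches with a positive load. Her load $H$ and the new configuration $X'$ are thus
\begin{equation}\label{eq:carrier}
H_0=0,\qquad H_k=\big(H_{k-1}+2X(k)-1\big)\vee 0,\qquad X'(k)=\one\{H_k=H_{k-1}-1\}.
\end{equation}
Here are two sweeps of a system with five balls:
\[
\setlength\arraycolsep{3pt}
\begin{array}{r|cccccccccccccccc}
X_0\ &1&1&1&0&1&1&0&0&0&0&0&0&0&0&0&\ldots\\
X_1\ &0&0&0&1&0&0&1&1&1&1&0&0&0&0&0&\ldots\\
X_2\ &0&0&0&0&1&0&0&0&0&0&1&1&1&1&0&\ldots
\end{array}
\]
Every configuration becomes \emph{stable} after finitely many sweeps \cite{TS}. It is then made up of empty boxes and blocks $1^k0^k$, with $k$ nondecreasing from left to right, and each block advances $k$ boxes per sweep. These blocks are the \emph{solitons}. We list their lengths $k$ as $\lambda_1(X)\ge\lambda_2(X)\ge\cdots$, padded with zeros. In the example, $\lambda_1=4$ and $\lambda_2=1$.

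Now fill the boxes $1,\ldots,n$ independently with probability $p\in(0,1)$, leave the others empty, and call the resulting soliton lengths $\lambda_j(n)$. The main result of Levine, Lyu, and Pike \cite[Thm.~2]{LLP} is a limit theorem for these variables. It exhibits the following orders of growth, which they named a double jump by analogy with the Erd\H{o}s--R\'enyi graph.
\[
\begin{array}{c|ccc}
 & p<1/2 & p=1/2 & p>1/2\\ \hline
\lambda_1(n) & \log n & \sqrt n & n\\
\lambda_j(n),\ j\ge2 \text{ fixed} & \log n & \sqrt n & \log n
\end{array}
\]
The purpose of this paper is to prove that theorem by a shorter route.

\subsection{Related work}

The proof in \cite{LLP} builds the soliton lengths from a hill-flattening operator and an excursion operator, and shows that the two commute. It obtains Lipschitz continuity by induction and lattice approximation. For $p<1/2$ it compares solitons with ranked excursion heights, which requires a bound on subexcursions, and for $p>1/2$ it uses an approximate duality with the subcritical phase. None of these steps is needed below. We do keep several ideas from \cite{LLP}: reading a sweep backward, the fact that the excursion operator only translates each piece of the path that it retains, the use of gambler's ruin and of the theorems of Donsker and L\'evy, and the comparison of $\lambda_1$ with the endpoint of the walk when $p>1/2$. All of the facts about solitons that these involve are proved again here.

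Lewis, Lyu, Pylyavskyy, and Sen \cite{LLPS} treat the multicolor system through carrier processes and a Greene--Kleitman formula. The description of a sweep by path reflection is developed by Croydon, Kato, Sasada, and Tsujimoto \cite{CKST}.

Our alternating stopping times are those of Neveu and Pitman \cite{NP}. Perez \cite{P1,P2} used them to count the long bars in the persistence barcode of a path and to study the law of the $j^{\text{th}}$ longest bar; Lemma~\ref{lem:turning} is a variant of his counting lemma. The number $N(g)$ in the appendix is essentially the leaf count of the trimmed tree considered in those works. In the box-ball setting, the same stopping times are the sites at which seat $h$ is filled or vacated in the carrier of Mucciconi, Sasada, Sasamoto, and Suda \cite{MSSS}, who show that these sites count solitons. So the counting principle has precedents. Our contribution is a direct proof of it in max--min form, which also identifies the Brownian limit of \cite{LLP}, together with the deduction of all three phases from it.

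\subsection{Notation}

Sequences indexed by $0,1,2,\ldots$ are extended to real times by linear interpolation. We write $\Rightarrow$ for weak convergence and $=_d$ for equality in law. The statement $W_n=\Theta(a_n)$ means that $\liminf_n\PP\{a_n/C\le W_n\le Ca_n\}\to1$ as $C\to\infty$. For $r\geq1$ and $u\ge0$, put
\[
F_r(u)=e^{-u}\sum_{k=0}^{r-1}\frac{u^k}{k!}.
\]
This is the probability that a sum of $r$ independent mean-one exponential variables exceeds $u$, so it decreases from $1$ to $0$.

For a continuous $f:[0,T]\to\R$ and $b\in[0,T]$, let
\[
\E_bf(t)=f(t)-\min_{b\wedge t\le s\le b\vee t}f(s).
\]
Following \cite{LLP}, the \emph{excursion operator} acts on continuous $g\ge0$ by $\E g=\E_mg$, where $m$ is the rightmost maximizer of $g$.

\subsection{Main result}

\begin{maintheorem}\label{thm:main}
Let $\theta=(1-p)/p$.
\begin{enumerate}
\item[\textbf{(i)}] (Subcritical phase) Let $p<1/2$ and $\mu_n=\log_\theta\big(\frac{(1-2p)^2}{1-p}n\big)$. For all $j\ge1$ and $x\in\R$,
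\[
F_j(\theta^{-x})\le\liminf_{n\to\infty}\PP\{\lambda_j(n)\le x+\mu_n\}
\le\limsup_{n\to\infty}\PP\{\lambda_j(n)\le x+\mu_n\}\le F_j(\theta^{-(x+1)}).
\]
Hence $\lambda_j(n)-\mu_n$ is tight and $\lambda_j(n)=\Theta(\log n)$.

\item[\textbf{(ii)}] (Critical phase) Let $p=1/2$ and let $B$ be a standard Brownian motion on $[0,1]$. For all $j,k\ge1$,
\begin{gather*}
n^{-1/2}\big[\lambda_1(n),\ldots,\lambda_j(n)\big]\Rightarrow\big[\max|B|,\ \max\E(|B|),\ \ldots,\ \max\E^{j-1}(|B|)\big],\\
n^{-k/2}\,\EE\big[\lambda_j(n)^k\big]\to\EE\big[(\max\E^{j-1}(|B|))^k\big],
\end{gather*}
and $\lambda_j(n)=\Theta(\sqrt n)$.

\item[\textbf{(iii)}] (Supercritical phase) Let $p>1/2$ and $\hat\mu_n=\log_{1/\theta}\big(\frac{(1-2p)^2}{p}n\big)$. Then
\[
\frac{\lambda_1(n)-(2p-1)n}{2\sqrt{p(1-p)n}}\Rightarrow\mathcal N(0,1),
\]
and $\PP\{|\lambda_1(n)-(2p-1)n|\ge x\}\le2e^{-x^2/(8n)}$ for all $n\ge1$ and $x\ge0$. For all $j\ge2$ and $x\in\R$,
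\[
F_{j-1}(\theta^{x})\le\liminf_{n\to\infty}\PP\{\lambda_j(n)\le x+\hat\mu_n\}
\le\limsup_{n\to\infty}\PP\{\lambda_j(n)\le x+\hat\mu_n\}\le F_{j-1}(\theta^{x+1}).
\]
Hence $\lambda_1(n)=\Theta(n)$, while for $j\ge2$ the sequence $\lambda_j(n)-\hat\mu_n$ is tight and $\lambda_j(n)=\Theta(\log n)$.
\end{enumerate}
\end{maintheorem}

\begin{remark}[Comparison with the original statement]
The $\liminf$ and $\limsup$ bounds in \cite[Thm.~2]{LLP} are written in terms of
\[
F_r^-(\kappa,x)=e^{-\kappa^{-x}}\sum_{k=0}^{r-1}\frac{\kappa^{-k(x+1)}}{k!},\qquad
F_r^+(\kappa,x)=e^{-\kappa^{-(x+1)}}\sum_{k=0}^{r-1}\frac{\kappa^{-kx}}{k!}.
\]
For $\kappa>1$, termwise comparison gives $F_r^-(\kappa,x)\le F_r(\kappa^{-x})$ and $F_r(\kappa^{-(x+1)})\le F_r^+(\kappa,x)$. The subcritical bounds of \cite{LLP} are $F_j^\pm(\theta,x)$, so they follow from (i).

The supercritical bounds of \cite{LLP} have the form
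\begin{equation}\label{eq:original}
F_r^-(\kappa,x/2)-c\theta^{x/8}\qquad\text{and}\qquad F_r^+(\kappa,3x/2)+c\theta^{x/8},
\end{equation}
printed with $\kappa=\theta$ and $r=j$. The choice $\kappa=\theta$ is a misprint. Since $\theta<1$, it makes the upper bound tend to $0$ as $x\to\infty$, which contradicts tightness. The argument given there applies the subcritical result at density $1-p$, and so calls for $\kappa=1/\theta$ and $r=j-1$.

With $\kappa=1/\theta$, part (iii) implies \eqref{eq:original} for every $c\ge1$, both for $r=j-1$ and for $r=j$. For $x<0$ the bounds are trivial because $\theta^{x/8}>1$. For $x\ge0$ we have
\[
F^-_{j-1}(\kappa,x/2)\le F_{j-1}(\theta^{x/2})\le F_{j-1}(\theta^x),\qquad
F_{j-1}(\theta^{x+1})\le F_{j-1}(\theta^{3x/2+1})\le F_{j-1}^+(\kappa,3x/2).
\]
Passing from $r=j-1$ to $r=j$ increases $F^+_r$, and it increases $F^-_r(\kappa,x/2)$ by at most $\theta^{(j-1)(x/2+1)}\le\theta^{x/8}$.
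\end{remark}

\subsection{Outline and organization}

Section~\ref{sec:zigzag} states a max--min formula for $\lambda_j$ and two reformulations of it. Section~\ref{sec:walk} applies the formula to the random walk. The three parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:sub}, \ref{sec:crit}, and~\ref{sec:super}. The deterministic lemmas are proved in Appendix~\ref{sec:app}. Apart from eventual stability, which is what defines $\lambda_j$, we quote only textbook facts about random walk and Brownian motion.

\section{Soliton lengths as zigzag heights}\label{sec:zigzag}

\subsection{Walks and zigzags}

The \emph{walk} of a configuration $X$ is $S_k=\sum_{i\le k}(2X(i)-1)$. Induction in \eqref{eq:carrier} gives $H_k=S_k-\min_{i\le k}S_i$. Since $S$ has steps $\pm1$, this identity persists between integer times, and so $H=\E_0S$.

For a continuous $f:[0,T]\to\R$ and $j\ge1$, define
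\begin{equation}\label{eq:Z}
Z_j(f)=\max_{0\le t_0\le t_1\le\cdots\le t_{2j-1}\le T}\ \ \min_{1\le i\le 2j-1}\ (-1)^{i+1}\big(f(t_i)-f(t_{i-1})\big).
\end{equation}
A sequence $(t_i)$ for which the minimum is at least $h$ is called an \emph{$h$-zigzag}. Along it, $f$ alternately rises and falls by at least $h$, beginning and ending with a rise. The following properties can be read off from \eqref{eq:Z}.
\begin{enumerate}
\item[(Z1)] $Z_j\ge0$, and $Z_j(cf)=cZ_j(f)$ for $c\ge0$. Adding a constant to $f$ or rescaling time does not change $Z_j(f)$.
\item[(Z2)] $|Z_j(f)-Z_j(g)|\le2\|f-g\|_\infty$, since each increment changes by at most this much.
\item[(Z3)] $Z_j(f)=Z_j\big(-f(T-\cdot)\big)$, since a half-turn of the graph takes zigzags to zigzags.
\item[(Z4)] If $f$ is nonincreasing on $[T',T]$, then $Z_j(f)=Z_j(f|_{[0,T']})$. Indeed, for $h>0$ the last rise of an $h$-zigzag starts before $T'$, and $t_{2j-1}$ may be replaced by $t_{2j-1}\wedge T'$.
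\end{enumerate}

\subsection{Three deterministic lemmas}

The first lemma removes the dynamics from the problem.

\begin{lemma}\label{lem:soliton}
If $X$ vanishes beyond $n$ and has walk $S$, then $\lambda_j(X)=Z_j(S|_{[0,n]})$ for all $j\ge1$.
\end{lemma}

In the example above, the walk of $X_0$ rises by $3$, falls by $1$, and rises by $2$, so $Z_1=4$ and $Z_2=1$. The second lemma connects $Z_j$ with the limit in Theorem~\ref{thm:main}~(ii).

\begin{lemma}\label{lem:excursion}
For all continuous $f:[0,T]\to\R$ and $j\ge1$, we have $Z_j(f)=\max\E^{j-1}(\E_0f)$.
\end{lemma}

The third says that zigzags can be found greedily. Given a continuous $f:[0,\infty)\to\R$ and $h>0$, define the \emph{turning times} by $\tau_0=0$ and
\[
\tau_i=\inf\Big\{t\ge\tau_{i-1}:\ \max_{\tau_{i-1}\le s\le t}(-1)^{i+1}\big(f(t)-f(s)\big)\ge h\Big\},\qquad\inf\emptyset=\infty.
\]

\begin{lemma}\label{lem:turning}
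$Z_j(f|_{[0,T]})\ge h$ if and only if $\tau_{2j-1}\le T$.
\end{lemma}

\section{Turning times of the random walk}\label{sec:walk}

In Sections~\ref{sec:walk}--\ref{sec:super}, $S$ is the simple random walk from $0$ that steps up with probability $p$, and $H=\E_0S$. By Lemma~\ref{lem:soliton} we may take
\begin{equation}\label{eq:lambda}
\lambda_j(n)=Z_j(S|_{[0,n]}).
\end{equation}
For an integer $h\ge1$, let $U_h^p$ be the first time at which $H$ reaches $h$. It is an integer, and it is a.s.\ finite because $h$ consecutive upsteps eventually occur.

\begin{prop}\label{prop:renewal}
For all integers $n,h,j\ge1$,
\[
\PP\{\lambda_j(n)<h\}=\PP\{V_1+\cdots+V_{2j-1}>n\},
\]
where the $V_i$ are independent, $V_i=_dU_h^p$ for odd $i$, and $V_i=_dU_h^{1-p}$ for even $i$.
\end{prop}

\begin{proof}
Let $\tau_i$ be the turning times of $S$. Then $V_i=\tau_i-\tau_{i-1}$ is the first time at which $\E_0$ of the path
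\[
t\mapsto(-1)^{i+1}\big(S(\tau_{i-1}+t)-S(\tau_{i-1})\big)
\]
reaches $h$. Inductively, $\tau_{i-1}$ is a finite integer stopping time. By the strong Markov property, this path is a simple random walk independent of the past, with parameter $p$ for odd $i$ and $1-p$ for even $i$. Now apply \eqref{eq:lambda} and Lemma~\ref{lem:turning}.
\end{proof}

We also need one tail bound. Hoeffding's maximal inequality \cite{Hoe} states that if $Y_1,\ldots,Y_n$ are independent and centered, each taking values in an interval of length $2$, then $\PP\{\max_{k\le n}|Y_1+\cdots+Y_k|\ge y\}\le2e^{-y^2/(2n)}$ for $y\ge0$. Let $\ell(t)=(2p-1)t$ on $[0,n]$. By \eqref{eq:lambda} and (Z2), we have $|\lambda_j(n)-Z_j(\ell)|\le2\max_{k\le n}|S_k-\ell(k)|$. Therefore
\begin{equation}\label{eq:tail}
\PP\{|\lambda_j(n)-Z_j(\ell)|\ge x\}\le2e^{-x^2/(8n)},\qquad x\ge0.
\end{equation}

\section{The longest solitons below the critical density}\label{sec:sub}

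For $p\ne1/2$, a passage against the drift is a long and nearly exponential wait, while a passage with the drift is negligible by comparison. So only the number of passages against the drift matters in Proposition~\ref{prop:renewal}.

\begin{lemma}\label{lem:gamma}
Fix $p<1/2$, $x\in\R$, and integers $r\ge1$, $r'\ge0$. Let $W_h$ be a sum of independent variables, $r$ of them distributed as $U_h^p$ and $r'$ as $U_h^{1-p}$. With $h_n=\lfloor x+\mu_n\rfloor+1$,
\[
F_r(\theta^{-x})\le\liminf_{n\to\infty}\PP\{W_{h_n}>n\}\le\limsup_{n\to\infty}\PP\{W_{h_n}>n\}\le F_r(\theta^{-(x+1)}).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} (i)}]
As $\lambda_j(n)$ is an integer, $\lambda_j(n)\le x+\mu_n$ is equivalent to $\lambda_j(n)<h_n$. Apply Proposition~\ref{prop:renewal} and Lemma~\ref{lem:gamma} with $r=j$ and $r'=j-1$. Tightness follows on letting $x\to\pm\infty$.
\end{proof}

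\begin{proof}[\textbf{Proof of Lemma~\ref{lem:gamma}}]
Put $a_h=(1-p)\theta^h/(1-2p)^2$. We first show that, as $h\to\infty$,
\begin{equation}\label{eq:exp}
U_h^p/a_h\Rightarrow\mathrm{Exp}(1),\qquad U_h^{1-p}/a_h\Rightarrow0.
\end{equation}

Write $U=U_h^p$ and $D=-\min_{k\le U}S_k$, so that $S_U=h-D$. By the gambler's ruin formula, $S$ reaches $h$ before $-1$ with probability
\[
q_h=\frac{\theta-1}{\theta^{h+1}-1}\sim\frac1{(1-2p)a_h}.
\]
We have $D\ge k$ exactly when, for each $i=0,\ldots,k-1$, the walk goes from its first visit at $-i$ to $-i-1$ without reaching $h-i$. Thus $\PP\{D\ge k\}=(1-q_h)^k$. Since $q_hh\to0$, it follows that $q_h(D-h)\Rightarrow\mathrm{Exp}(1)$. On the other hand $U\ge h\to\infty$, so the strong law of large numbers gives
\[
(D-h)/U=-S_U/U\to1-2p\quad\text{a.s.}
\]
Slutsky's theorem now yields the first half of \eqref{eq:exp}. For the walk with parameter $1-p$ and $U=U_h^{1-p}$, we have $h=H_U\ge S_U\sim(1-2p)U$ a.s. So $U=O(h)$ a.s., which yields the second half.

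By \eqref{eq:exp} and independence, $\PP\{W_h/a_h>u\}\to F_r(u)$ for every $u>0$. Finally, $h_n\to\infty$, and $n/a_{h_n}=\theta^{\mu_n-h_n}$ lies between $\theta^{-(x+1)}$ and $\theta^{-x}$. Hence
\[
\PP\{W_{h_n}/a_{h_n}>\theta^{-x}\}\le\PP\{W_{h_n}>n\}\le\PP\{W_{h_n}/a_{h_n}>\theta^{-(x+1)}\},
\]
and we let $n\to\infty$.
\end{proof}

\section{The longest solitons at the critical density}\label{sec:crit}

Let $p=1/2$ and $S^n(t)=S(nt)/\sqrt n$ for $0\le t\le1$. Donsker's theorem states that $S^n\Rightarrow B$ in $C([0,1])$, and L\'evy's theorem states that $\E_0B=_d|B|$ as processes; see \cite{MP} for both.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} (ii)}]
By \eqref{eq:lambda} and (Z1), $n^{-1/2}\lambda_i(n)=Z_i(S^n)$, and each $Z_i$ is continuous by (Z2). Using Donsker's theorem, Lemma~\ref{lem:excursion}, and L\'evy's theorem in turn,
\[
\big[n^{-1/2}\lambda_i(n)\big]_{i\le j}\Rightarrow\big[Z_i(B)\big]_{i\le j}=\big[\max\E^{i-1}(\E_0B)\big]_{i\le j}=_d\big[\max\E^{i-1}(|B|)\big]_{i\le j}.
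\]
Here $\ell=0$, so \eqref{eq:tail} gives $\PP\{n^{-1/2}\lambda_j(n)\ge x\}\le2e^{-x^2/8}$ for all $n$. Every power of $n^{-1/2}\lambda_j(n)$ is therefore uniformly integrable, and the moments converge.

Almost surely, $|B|$ has infinitely many excursions in $[0,1]$. The starting points and summits of any $j$ of them form an $h$-zigzag for some $h>0$. So the limit $\max\E^{j-1}(|B|)=Z_j(|B|)$ is a.s.\ positive and finite, and $\lambda_j(n)=\Theta(\sqrt n)$.
\end{proof}

\begin{remark}
The same method gives the marginal laws of the limit, in line with the barcode computations of \cite{P2}. Let $\sigma_1,\sigma_2,\ldots$ be independent copies of the time at which a reflected Brownian motion first reaches $1$. Lemma~\ref{lem:turning}, the strong Markov property, and scaling give $\PP\{Z_j(B)\ge h\}=\PP\{h^2(\sigma_1+\cdots+\sigma_{2j-1})\le1\}$. Thus
\[
\big(\max\E^{j-1}(|B|)\big)^{-2}=_d\sigma_1+\cdots+\sigma_{2j-1},
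\]
which has mean $2j-1$. For the $j^{\text{th}}$ largest excursion height of $|B|$, the corresponding sum includes $j-1$ passage times from $1$ to $0$, each of infinite mean. The two laws therefore differ for $j\ge2$, as conjectured in \cite[\S6]{LLP}.
\end{remark}

\section{The longest solitons above the critical density}\label{sec:super}

For $p>1/2$ it is the $j-1$ falls of a zigzag that go against the drift. This accounts for the shift of index in part (iii).

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} (iii)}]
Let $j\ge2$. Replacing $p$ by $1-p$ turns $\theta$ into $1/\theta$ and $\mu_n$ into $\hat\mu_n$. So the bounds for $\lambda_j(n)$ follow from Proposition~\ref{prop:renewal} and Lemma~\ref{lem:gamma}, the latter applied at density $1-p$ with $r=j-1$ and $r'=j$. Tightness follows as before.

The tail bound for $\lambda_1(n)$ is \eqref{eq:tail}, because $Z_1(\ell)=(2p-1)n$. For the normal limit, \eqref{eq:lambda} reads $\lambda_1(n)=\max_{0\le s\le t\le n}(S(t)-S(s))$, whence
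\[
0\le\lambda_1(n)-S_n\le\Big(\max_{k\le n}S_k-S_n\Big)+\Big(-\min_{k\le n}S_k\Big).
\]
Reversing the order of the steps shows that the two terms on the right have the same law. The second is at most $-\inf_{k\ge0}S_k$, which is a.s.\ finite as the drift is positive. Hence $\lambda_1(n)-S_n$ is tight. The steps of $S$ have mean $2p-1$ and variance $4p(1-p)$, so the central limit theorem finishes the proof.
\end{proof}

\appendix

\section{Proofs of the deterministic lemmas}\label{sec:app}

\subsection{Separated points}

Fix $h>0$. All functions in this subsection are continuous on $[0,T]$. Call a set $P\subseteq[0,T]$ \emph{separated for $f$} if $\E_yf(x)\ge h$ for all distinct $x,y\in P$. In words, between any two points of $P$, the function $f$ dips at least $h$ below both of them. For $g\ge0$, let $N(g)$ be the largest size of a subset of $\{g\ge h\}$ that is separated for $g$. This number is finite by uniform continuity, and it is unchanged by time reversal. Also, $N(g)\ge1$ if and only if $\max g\ge h$.

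\begin{prop}\label{prop:sep}
Let $g=\E_bf$. A subset of $\{g\ge h\}$ is separated for $f$ if and only if it is separated for $g$.
\end{prop}

\begin{proof}
The difference $f(t)-g(t)$ is the minimum of $f$ between $b$ and $t$. If $g(t)>0$, then $f(t)$ exceeds this minimum, so a small change of $t$ does not affect it. Thus $f-g$ is constant on every interval where $g>0$, and by continuity on its closure.

Let $x,y$ lie in $\{g\ge h\}$. If $g$ has no zero between $x$ and $y$, then $\E_yf(x)=\E_yg(x)$. Otherwise let $z$ be the zero between them that is nearest to $x$. Then $f(x)-f(z)=g(x)-g(z)\ge h$, so $\E_yf(x)$ and $\E_yg(x)$ are both at least $h$.
\end{proof}

\begin{prop}\label{prop:count}
$Z_j(f)\ge h$ if and only if $N(\E_0f)\ge j$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:sep}, $N(\E_0f)\ge j$ means that some points $x_1<\cdots<x_j$ of $\{\E_0f\ge h\}$ are separated for $f$. The tops $t_1,t_3,\ldots,t_{2j-1}$ of an $h$-zigzag are such points. Conversely, given such points, put $x_0=0$ and $t_{2i-1}=x_i$, and let $t_{2i-2}$ minimize $f$ on $[x_{i-1},x_i]$. This is an $h$-zigzag.
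\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:excursion}}]
We claim that for every $g\ge0$,
\begin{equation}\label{eq:peel}
N(\E g)=(N(g)-1)\vee0.
\end{equation}
Since $\E g\le g$, both sides vanish if $\max g<h$. So assume $\max g\ge h$, and write $\E g=\E_mg$ with $m$ a maximizer. By Proposition~\ref{prop:sep}, $N(\E g)$ is the largest size of a subset of $\{\E_mg\ge h\}$ that is separated for $g$.

Such a subset lies in $\{g\ge h\}$ and does not contain $m$. It stays separated when $m$ is added, because $\E_xg(m)\ge\E_mg(x)\ge h$ for each of its points $x$. Hence $N(g)\ge N(\E g)+1$.

Conversely, let $P$ be separated for $g$. For distinct $x,y\in P$, there is a point $z$ between them with $g(z)\le g(x)\wedge g(y)-h$. This $z$ lies between $m$ and $x$ or between $m$ and $y$, so $\E_mg(x)\ge h$ or $\E_mg(y)\ge h$. Thus at most one point of $P$ is outside $\{\E_mg\ge h\}$, and $N(\E g)\ge N(g)-1$. This proves \eqref{eq:peel}.

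By Proposition~\ref{prop:count} and \eqref{eq:peel},
\[
Z_j(f)\ge h\iff N(\E_0f)\ge j\iff N\big(\E^{j-1}(\E_0f)\big)\ge1\iff\max\E^{j-1}(\E_0f)\ge h.
\]
Both quantities in the lemma are nonnegative and $h>0$ is arbitrary, so they are equal.
\end{proof}

\subsection{Conservation under a sweep}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:soliton}}]
Run the system until it is stable, and then for one more sweep. Choose an integer $T\ge n$ beyond which all of these configurations vanish. By (Z4), we may consider all walks on $[0,T]$.

Let $X\mapsto X'$ be one of these sweeps, with load $H$ and walks $S$ and $S'$. We have $H_T=0$, as otherwise a ball would be left in box $T+1$. Moreover,
\[
H_{k-1}=\big(H_k+2X'(k)-1\big)\vee0,
\]
as one checks from \eqref{eq:carrier} in the three cases where $H$ goes down, goes up, or stays at $0$. So $H(T-\cdot)$ is the load of a carrier who reads $X'(T),\ldots,X'(1)$. The walk of this reversed word is $\widetilde S=S'(T)-S'(T-\cdot)$. Hence $\E_0\widetilde S=H(T-\cdot)$, while $\E_0S=H$. As $N$ is invariant under time reversal for every $h>0$, Proposition~\ref{prop:count} gives $Z_j(S)=Z_j(\widetilde S)$. By (Z1) and (Z3), this equals $Z_j(S')$.

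Thus $Z_j$ is conserved, and we may assume that $X$ is stable. The graph of $H$ is then a row of triangles on the horizontal axis, whose heights are the soliton lengths. Each application of $\E$ erases one tallest triangle and preserves the others. By Lemma~\ref{lem:excursion}, $Z_j(S)=\max\E^{j-1}(H)=\lambda_j(X)$.
\end{proof}

\subsection{Greedy zigzags}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:turning}}]
If $(t_i)$ is an $h$-zigzag in $[0,T]$, then $\tau_i\le t_i$ by induction on $i$, so $\tau_{2j-1}\le T$.

Conversely, suppose $\tau_{2j-1}\le T$. For $1\le i\le2j-1$, continuity provides $s_i\in[\tau_{i-1},\tau_i]$ with $(-1)^{i+1}(f(\tau_i)-f(s_i))\ge h$. Put $t_0=s_1$ and $t_{2j-1}=\tau_{2j-1}$. For $0<i<2j-1$, let $t_i$ be whichever of $\tau_i$ and $s_{i+1}$ gives the larger value of $(-1)^{i+1}f$. Then $t_{i-1}\le s_i\le\tau_i\le t_i$ and
\[
(-1)^{i+1}\big(f(t_i)-f(t_{i-1})\big)\ge(-1)^{i+1}\big(f(\tau_i)-f(s_i)\big)\ge h
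\]
for $1\le i\le2j-1$, so $(t_i)$ is an $h$-zigzag.
\end{proof}

\end{document}
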